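# Quadratic Scaling Ab Initio Density Matrix Renormalization Group in Arbitrary Orbitals

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sweep of the ab initio density matrix renormalization group (DMRG), with $N$ orbitals and $m$ states per block, takes time $O(N^3m^3+N^4m^2)$. We prove that, at any fixed energy error per orbital, one power of $N$ can be removed from both terms and from the storage, up to logarithms. The molecule may have any shape and the orbitals may be delocalized and in any order, provided their mean kinetic energy is bounded. The error bound holds for all states that DMRG can represent. The number of block operators is optimal in $N$, up to logarithms, and a total energy error of order $N^{2/3}$ is the threshold for using fewer than order $N^2$ of them.

---

The cost of ab initio DMRG was established by White and Martin [1]. Using complementary operators, an idea due to Xiang [2], they described each block by $O(N^2)$ operators. This gives time $O(N^3m^3+N^4m^2)$ per sweep and storage $O(N^3m^2)$. In present language, the Hamiltonian is a matrix product operator (MPO) of bond dimension $D=O(N^2)$ [3]. For general orbitals these exponents have not been lowered.

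Faster methods use spatial locality. Hachmann, Cardoen, and Chan obtained quadratic scaling for long molecules by screening integrals in localized orbitals [4]. Nearly linear scaling is possible for chains in specially designed bases [5]. An MPO can also be compressed by discarding small singular values [3,6], when there are many of them. Tensor hypercontraction applies to general orbitals, but applying the Hamiltonian in that form still takes time of order $N^3m^3$ [7].

Here we use the limited entanglement of the DMRG states in place of locality. A hopping operator across a cut can have norm $N$, but we show that on a state of Schmidt rank $m$ it acts as if its norm were of order $\sqrt{N\ln 2m}$. This lets us replace the Hamiltonian by one with $D$ nearly linear in $N$. The price is an error in the energy per orbital, the kind of tolerance also used for integral factorizations [8]. We show that an error growing with $N$ cannot be avoided.

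Let $\phi_1,\dots,\phi_N$ be orthonormal spin orbitals, arranged in any order as the sites of a chain. The Hamiltonian is

$$H=\sum_{ij}T_{ij}c_i^\dagger c_j+\frac12\sum_{ijkl}V_{ijkl}\,c_i^\dagger c_j^\dagger c_kc_l , \tag{1}$$

where $T$ is any Hermitian matrix and $V_{ijkl}$ is the Coulomb integral between $\phi_i^*\phi_l$ and $\phi_j^*\phi_k$. We measure errors in units of

$$\mathcal E=\int\rho^{4/3}\,d^3x,\qquad \rho=\sum_{i=1}^N|\phi_i|^2 ,$$

with spin summed. This quantity is unchanged by rotations among the orbitals. Put $\tau=N^{-1}\sum_i\|\nabla\phi_i\|^2$. The Lieb–Thirring inequality $\int\rho^{5/3}\le CN\tau$ [9] and the Schwarz inequality give $\mathcal E\le CN\sqrt\tau$. Throughout, $C$ and $c$ denote positive absolute constants.

Let $\mathcal S_m$ be the set of normalized states with Schmidt rank at most $m$ at every cut of the chain. These are the DMRG states with $m$ states per block. Our main result is the following.

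*Let $0<\delta\le1/2$ and $\Lambda=\ln(2N/\delta)$. There is an explicit Hermitian, number conserving operator $H'$, with at most two-body terms, whose MPO bond dimension satisfies*

$$D\le C\Lambda^7N/\delta^3, \tag{2}$$

*and such that, for every $m$ and every $\psi\in\mathcal S_m$,*

$$|\langle\psi|H-H'|\psi\rangle|\le C\Lambda^5\ln(2m)\,\delta\,\mathcal E . \tag{3}$$

We begin by counting operators. An operator is an MPO of bond dimension $D$ if, at each cut, it is a sum of at most $D$ products of a left and a right operator [10]. Consider a number conserving operator of degree at most four in $c$ and $c^\dagger$. A term with an odd number of factors on each side has a single factor on one of the sides. Complementary operators collect all such terms into $2N$ products [1]. We call the number of products needed for the remaining terms the *even rank*. It is subadditive, and it is all we need to bound.

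For a Hermitian matrix $q$, write $\hat q=\sum q_{ij}c_i^\dagger c_j$. Its *width* at a cut is the rank of the submatrix of $q$ joining the two sides. If the width is $r$, then $\hat q$ consists of a left part, a right part, and $2r$ products of odd operators. Hence a product of one-body operators of widths $r$ and $r'$ has

$$\text{even rank}\le4+4rr'. \tag{4}$$

Entanglement enters through two inequalities. For a matrix $z$ with rows to the left of a cut and columns to the right, let $h(z)=\sum z_{ij}c_i^\dagger c_j+\text{h.c.}$ The first inequality is that *a normalized state of Schmidt rank at most $m$ at this cut satisfies*

$$\|h(z)\psi\|\le g\,\|z\|_F,\qquad g=\sqrt{2\ln 2m}, \tag{5}$$

where $\|z\|_F$ is the Frobenius norm.

To prove it, take the singular value decomposition of $z$ and split each mode into two Majorana operators. After a Jordan–Wigner transformation,

$$h(z)=\sum_v s_v\,A_v\otimes B_v,\qquad \sum_vs_v^2=\tfrac12\|z\|_F^2 .$$

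Here the $A_v$ are mutually anticommuting Hermitian unitaries on the left, and the $B_v$ are such operators on the right. The products $A_v\otimes B_v$ commute. Therefore $\cosh th$ is the sum of the terms of even order in $\prod_v(\cosh ts_v+\sinh ts_v\,A_v\otimes B_v)$.

Now transpose the right factor. This reverses a product of $k$ distinct $B$'s, and for even $k$ restoring the order gives the sign $i^k$. The partial transpose of $\cosh th$ is thus the Hermitian part of

$$\prod_v\left(\cosh ts_v+i\sinh ts_v\,A_v\otimes B_v^{T}\right).$$

(A decomposition of this type is known for Gaussian states [11].) Each factor has norm $(\cosh2ts_v)^{1/2}\le e^{t^2s_v^2}$. The partial transpose of $|\psi\rangle\langle\psi|$ has trace norm equal to the squared sum of the Schmidt coefficients [12], which is at most $m$. Since $\cosh(t\sqrt y)$ is convex in $y$,

$$\tfrac12e^{t\|h\psi\|}\le\langle\cosh th\rangle\le m\,e^{t^2\|z\|_F^2/2}.$$

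Taking $t=g/\|z\|_F$ gives Eq. (5).

The second inequality allows the hopping amplitudes to depend on other operators. Divide the chain into consecutive segments $J=1,\dots,b$, and let the cut lie between two segments. Let $Y_J$ be a Hermitian one-body operator within segment $J$, whose matrix has norm at most $s$. Suppose that $\|\sum_Jt_Jz_J\|_F\le\kappa|t|$ for all $t\in\mathbb R^b$. *Then, for the same states,*

$$\Big|\sum_J\langle\{h(z_J),Y_J\}\rangle\Big|\le3g\kappa\Big(bs^2+\sum_J\|Y_J\psi\|^2\Big)^{1/2}. \tag{6}$$

We prove this by measuring the $Y_J$ weakly. Rotate the orbitals within each segment so that $Y_J=\sum_{i\in J}\omega_ic_i^\dagger c_i$, with $|\omega_i|\le s$. This preserves $\kappa$ and the Schmidt rank at the cut. Define

$$M_t=\prod_J(2\pi s^2)^{-1/4}e^{-(Y_J-t_J)^2/4s^2}.$$

If the $Y_J$ take the values $a_J$ and $a_J'$ on two determinants, then

$$\int t_J\,M_t(a)M_t(a')\,dt=\tfrac12(a_J+a'_J)\,e^{-|a-a'|^2/8s^2}.$$

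A hop between $i$ and $j$ across the cut joins different segments, so $|a-a'|^2=\omega_i^2+\omega_j^2$. Let $z_J^\sharp$ be $z_J$ with its $ij$ entry multiplied by $e^{(\omega_i^2+\omega_j^2)/8s^2}$. We obtain the identity

$$\sum_J\{h(z_J),Y_J\}=2\int M_t\,h\Big(\sum_Jt_Jz_J^\sharp\Big)M_t\,dt .$$

Since $M_t$ factorizes across the cut, $M_t\psi$ has Schmidt rank at most $m$. By Eq. (5), the expectation of the integrand is at most $e^{1/4}g\kappa|t|\,\|M_t\psi\|^2$ in magnitude. Finally, $\|M_t\psi\|^2$ is a probability density in $t$, under which $|t|^2$ has mean $bs^2+\sum_J\|Y_J\psi\|^2$. The Schwarz inequality and $2e^{1/4}<3$ give Eq. (6).

The central step is to compress the square of one one-body operator $Q=\hat q$. *Suppose that $\|q\|\le1$ and $\operatorname{tr}|q|\le n$, where $\delta^{3/2}<n\le N$. Then there is a Hermitian sum $G$ of products of two one-body operators such that, at every cut and for every $\psi\in\mathcal S_m$,*

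$$\text{even rank of }G\le C\Lambda^4n/\delta^3,\qquad |\langle Q^2-G\rangle|\le C\Lambda^4g^2\delta\,n^{4/3}. \tag{7}$$

To construct $G$, let $b$ and $K$ be the smallest of the numbers $1,2,4,\dots$ with $b\ge\delta n^{1/3}$ and $K\ge n/\delta^3$. Then

$$K\le\frac{2n}{\delta^3},\qquad b^2\le4K,\qquad \frac{n^2}{\sqrt{bK}}\le\delta n^{4/3},\qquad nb\le2\delta n^{4/3}\ \text{ if }b>1 . \tag{8}$$

Give site $i$ the weight $|q|_{ii}\le1$, where $|q|=\sqrt{q^2}$, and write $w(I)$ for the total weight of an interval $I$. Divide the chain into $b$ segments, some possibly empty, by closing each of the first $b-1$ as soon as its weight reaches $n/b$. Every segment has $w(J)\le3n/b$. This is immediate if $b=1$, and otherwise follows from $b\le2n$.

Bisect the list of segments repeatedly, and then bisect each segment down to single sites. The result is a binary tree of intervals with $O(\Lambda)$ levels. We call the levels that split the list of segments the upper levels. For a node $I$, let $q_I$ be the submatrix of $q$ joining its two children. It has norm at most $1$. Writing $q=|q|^{1/2}\operatorname{sgn}(q)|q|^{1/2}$ shows that its trace norm is at most $w(I)$.

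For $r=1,2,4,\dots\le N$, let $q_{I,r}$ be the part of $q_I$ made from singular values number $r$ to $2r-1$, in decreasing order. Padding with zeros if necessary, we have

$$q_{I,r}=U_{I,r}W_{I,r},\qquad \|U_{I,r}\|\le\min\{1,w(I)/r\},\qquad\|W_{I,r}\|\le1, \tag{9}$$

where $U_{I,r}$ has $r$ columns. In particular $\|q_{I,r}\|_F\le\min\{\sqrt r,\,w(I)/\sqrt r\}$.

For an upper level and a value of $r$, let $X_\alpha$ be the sum of $h(q_{I,r})$ over the nodes of that level. For a lower level and a value $r'$, let $Y_{J\beta}$ be the corresponding sum over the nodes inside segment $J$. We include the diagonal part of $Q$ in $J$ as one more $Y_{J\beta}$, with $r'=1$. Each of the labels $\alpha,\beta$ takes $O(\Lambda^2)$ values.

A cut passes through at most one node of each level. Thus $X_\alpha$ has width at most $r$, and $\sum_JY_{J\beta}$ has width at most $r'$. The matrix of $Y_{J\beta}$ has norm at most $3n/(br')$. Applying Eq. (5) to each node gives

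$$\|X_\alpha\psi\|\le g\min\Big\{\frac n{\sqrt r},\,b\sqrt r\Big\},\qquad\|Y_{J\beta}\psi\|\le\frac{3gn}{b\sqrt{r'}} . \tag{10}$$

The diagonal part obeys this bound too, since its norm is at most $w(J)$ and $g>1$.

With $X=\sum_\alpha X_\alpha$ and $Y_J=\sum_\beta Y_{J\beta}$, we have $Q=X+\sum_JY_J$, and

$$Q^2=\sum_{J\ne J'}Y_JY_{J'}+\sum_JY_J^2+X^2+\sum_J\{X,Y_J\}. \tag{11}$$

We treat the four terms in turn. The last two vanish if $b=1$.

The first term is kept exactly. At a cut, let $S_L$ and $S_R$ be the sums of the $Y_J$ lying wholly on either side. Let $Y_L$ and $Y_R$ be the left and right parts of the $Y_J$ that straddles the cut, if there is one. The even terms joining the two sides are $2(S_L+Y_L)S_R+2S_LY_R$, so the even rank is at most $4$.

In the second term, we keep $Y_{J\beta_1}Y_{J\beta_2}$ if $r_1'r_2'\le K$ and discard it otherwise. Only one segment can straddle a cut, so by Eq. (4) each retained pair of labels has even rank $O(K)$ after summing over $J$. By Eq. (10), each discarded pair changes the expectation by at most $9g^2n^2/(b\sqrt K)$.

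The third term is discarded. Upper level $k$ has $2^k<b$ nodes, and $\|q_I\|_F^2\le w(I)$. Equation (5) therefore gives $\|X\psi\|\le g\sum_k\sqrt{2^kn}$, so that $\langle X^2\rangle\le Cg^2nb$.

For the fourth term, fix $\alpha$ and $\beta$ and consider $\sum_J\{X_\alpha,Y_{J\beta}\}$. Three cases follow directly from Eqs. (4), (8) and (10).

- If $rr'\le K$, we keep it. Its even rank is $O(K)$.
- If $rr'>bK$, we discard it. The error is at most $6g^2n^2/\sqrt{bK}$.
- If $K<rr'\le bK$ and $r<b$, we also discard it. The error is at most $6g^2nbr/\sqrt{rr'}\le6g^2nb^2/\sqrt K\le12g^2nb$.

In the remaining case, $p=rr'/K$ is a power of two with $2\le p\le b\le r$. Here we let each segment interact with a different fraction $1/p$ of $X_\alpha$. Since $r$ is a prime power, $\mathbb C^r$ has $r+1$ mutually unbiased bases, that is, orthonormal bases such that vectors from different bases have squared overlap $1/r$ [13]. Let $\Pi_J$ project onto $r/p$ vectors of the $J$th basis. Define $X_\alpha^J$ by replacing each $q_{I,r}$ in $X_\alpha$ with $p\,U_{I,r}\Pi_JW_{I,r}$, and make the substitution

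$$\sum_J\{X_\alpha,Y_{J\beta}\}\ \longrightarrow\ \sum_J\{X^J_\alpha,Y_{J\beta}\}. \tag{12}$$

The width of $X_\alpha^J$ is at most $r/p=K/r'$. At any cut, all but at most one of the $Y_{J\beta}$ have width zero. The new even rank is therefore at most $8(b+K)=O(K)$.

To bound the error in Eq. (12), put $\Xi_J=p\Pi_J-1$. For $J\ne J'$ we have $\operatorname{tr}\Pi_J\Pi_{J'}=r/p^2$, and hence

$$\operatorname{tr}\Xi_J\Xi_{J'}=0,\qquad \operatorname{tr}\Xi_J^2=(p-1)r .$$

The error from node $I$ has the form in Eq. (6), with $z_J=U_{I,r}\Xi_JW_{I,r}$. The cut between the children of $I$ is a segment boundary, as required. By orthogonality and Eq. (9), we may take

$$\kappa=\frac{w(I)}r\sqrt{pr}=w(I)\sqrt{\frac{r'}K},\qquad s=\frac{3n}{br'} .$$

By Eq. (10), the quantity in parentheses in Eq. (6) is at most $18g^2n^2/(br')$. Summing over $I$, with $\sum_Iw(I)\le n$, bounds the error by $13g^2n^2/\sqrt{bK}$.

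Let $G$ be the sum of everything retained. It is Hermitian and does not depend on $m$ or $\psi$. There are $O(\Lambda^4)$ pairs of labels. Each contributes even rank $O(K)$ and, by Eq. (8), error $O(g^2\delta n^{4/3})$. This proves Eq. (7) [14].

It remains to write the Coulomb interaction as a combination of such squares. We use the cubes of the fast multipole method [15]. Tile space with nested cubes of side $\ell=2^k$, for every integer $k$. Call two cubes $A,B$ of equal size partners if they do not touch but their parents do. Each cube has at most $189$ partners, and any two distinct points $x,y$ lie in exactly one ordered pair of partners.

Measured from the center of $A$, points $x\in A$ and $y\in B$ satisfy $|x|\le\sqrt3\ell/2$ and $|y|\ge3\ell/2$. The multipole expansion reads

$$\frac{1_A(x)1_B(y)}{|x-y|}=\frac2{3\ell}\sum_{\nu\ge0}\sum_{|\mu|\le\nu}3^{-\nu/2}u_{\nu\mu}(x)\,v_{\nu\mu}(y),$$

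$$u_{\nu\mu}=1_A\Big(\frac{2|x|}{\sqrt3\,\ell}\Big)^{\nu}Z_{\nu\mu}(x/|x|),\qquad v_{\nu\mu}=1_B\Big(\frac{3\ell}{2|y|}\Big)^{\nu+1}Z_{\nu\mu}(y/|y|).$$

The $Z_{\nu\mu}$ are real spherical harmonics normalized by $\sum_\mu Z_{\nu\mu}^2=1$. The functions $f_\pm=u_{\nu\mu}\pm v_{\nu\mu}$ are bounded by $1$ and vanish outside $A\cup B$.

Only the symmetric part of a kernel contributes to Eq. (1). The symmetric part of $u(x)v(y)$ is $[f_+(x)f_+(y)-f_-(x)f_-(y)]/4$. Let $P$ stand for $(A,B,\nu,\mu,\pm)$, and set $(q_P)_{ij}=\langle\phi_i|f_\pm|\phi_j\rangle$. Then

$$H=\hat T+\sum_P\lambda_P\left[(\hat q_P)^2-\widehat{q_P^2}\right],\qquad\lambda_P=\pm\frac{3^{-\nu/2}}{12\,\ell}. \tag{13}$$

We have $\|q_P\|\le1$ and $\operatorname{tr}|q_P|\le n_{AB}$, where $n_{AB}=\int_{A\cup B}\rho\le N$. Diagonalizing $q_P$ shows that the operator in brackets has norm at most $n_{AB}^2$.

Hölder's inequality gives $n_{AB}^{4/3}\le2^{1/3}\ell\int_{A\cup B}\rho^{4/3}$. Summing over the partners of one size,

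$$\sum_{A,B}n_{AB}\le CN,\qquad\frac1\ell\sum_{A,B}n_{AB}^{4/3}\le C\mathcal E,\qquad\frac1\ell\sum_{A,B}n_{AB}^2\le C\min\Big\{\mathcal E\sqrt{\ell\mathcal E},\ \frac{N^2}\ell\Big\}. \tag{14}$$

The last bound follows from the first two, using $n_{AB}^{2/3}\le C\sqrt{\ell\mathcal E}$ and $n_{AB}\le N$. It also shows that Eq. (13) converges absolutely.

We discard three groups of terms from Eq. (13), bounding each in norm.

- Sizes $\ell<\delta^2/\mathcal E$ and $\ell>N^2/(\delta\mathcal E)$ contribute at most $C\delta\mathcal E$, by the last bound in Eq. (14). This leaves $O(\Lambda)$ sizes.
- Choose $\nu_0=O(\Lambda)$ with $\sum_{\nu>\nu_0}(2\nu+1)3^{-\nu/2}\le\delta/N$. Since $n_{AB}^2\le Nn_{AB}^{4/3}$, the multipoles with $\nu>\nu_0$ contribute at most $C\Lambda\delta\mathcal E$.
- Partners with $n_{AB}\le\delta^{3/2}$ have $n_{AB}^2\le\delta n_{AB}^{4/3}$, and contribute at most $C\Lambda\delta\mathcal E$.

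In each remaining term we replace $(\hat q_P)^2$ by the operator $G$ of Eq. (7), with $n=n_{AB}$. This defines $H'$. Summing the errors with weights $|\lambda_P|$, and using the second bound in Eq. (14) for each size, gives Eq. (3). There are $O(\Lambda)$ sizes and $O(\Lambda^2)$ multipoles, so the first bound in Eq. (14) gives a total even rank of $O(\Lambda^7N/\delta^3)$. The one-body terms and the odd terms add at most $2N+2$ products. This proves Eq. (2).

We can now give the cost of the calculation. Write $\tilde O$ for a bound up to powers of $\ln(Nm/\epsilon)$. Taking $\delta$ smaller than $\epsilon$ by such a power makes the error at most $\epsilon\mathcal E$ on $\mathcal S_{2m}$, with

$$D=\tilde O(N/\epsilon^3). \tag{15}$$

We run the ordinary finite-system algorithm on $H'$. With a bounded number of diagonalization iterations per step, as in Ref. [1], a sweep costs $O(NDm^3+ND^2m^2)$ [10]. The time per sweep is therefore

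$$\tilde O\!\left(N^2m^3/\epsilon^3+N^3m^2/\epsilon^6\right). \tag{16}$$

At fixed $\epsilon$, the block operators require storage $\tilde O(N^2m^2)$, of which $\tilde O(Nm^2)$ is in use at one time. The MPO has $\tilde O(N^3)$ entries, in place of $N^4$ integrals. It is built once, with the same power of $N$ as the usual integral transformation [16].

Every normalized vector in a two-site superblock lies in $\mathcal S_{2m}$. So, for given block states, the superblock Hamiltonians of $H$ and $H'$ differ by at most $\epsilon\mathcal E$ in norm. The errors do not accumulate over sweeps, since one operator $H'$ serves throughout. The computed energy is within $\epsilon\mathcal E$ of the true energy of the computed state, and adding $\epsilon\mathcal E$ makes it a variational upper bound. The lowest energies attainable with $m$ states, for $H$ and for $H'$, also agree to within $\epsilon\mathcal E$.

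As a test of how far Eq. (15) could be improved, we consider two bases in which the integrals are known exactly. In both, $H'$ may be any Hermitian MPO of bond dimension $D$. Let $\chi$ be a fixed smooth, real, normalized radial function supported in a ball of radius $1/2$. Place copies of it, all with the same spin, at $N=2M$ points of the integer lattice. Then $\mathcal E$ is proportional to $N$, and by Newton's theorem electrons in different copies interact like point charges.

In the first basis, the points form $M$ pairs at unit distance, with different pairs more than $N^2$ apart. One member of each pair goes in each half of the chain. For occupation strings $x,y\in\{0,1\}^M$ of the two halves, the interaction energy is within $1$ of $x\cdot y$. The one-body energy is a function of $x$ plus a function of $y$.

Suppose that $H'$ has error at most $N/100$ on these determinants. Its expectations form a matrix in $x,y$ of rank at most $D$. The Hamming distance is $d(x,y)=|x|+|y|-2x\cdot y$, where $|x|$ counts the occupied sites. So, for large $M$, there is a real matrix of rank at most $D+2$ whose entries are within $1/8$ of $1-2d(x,y)/M$.

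By Hoeffding's inequality, a random choice gives $e^{cM}$ strings with $|1-2d/M|\le1/8$ for all distinct pairs. Restrict the rows and columns to these strings. In the maximum norm, the rows have length at most $9/8$ and are at least $5/8$ apart. Comparing volumes in the row space [17] gives $e^{cM}\le5^{D+2}$. Thus *$D\ge cN$ is necessary at small fixed error per orbital, even for $m=1$.*

In the second basis, $M$ functions $\chi_u$ fill a cube of side $L=M^{1/3}$, and the functions $\chi'_u$ are their translates by $100L$. The left half of the chain holds the orbitals $(\chi_u+\chi'_u)/\sqrt2$, and the right half holds $(\chi_u-\chi'_u)/\sqrt2$. Let $\Phi$ be the determinant with the left half filled. The matrix elements of $H$ from $\Phi$ to its double excitations form a matrix $F$ of order $\binom M2$, with rows labeled by the two holes and columns by the two particles.

The product of left orbital $u$ and right orbital $v$ is $(\chi_u^2-\chi_u'^2)/2$ if $u=v$, and zero otherwise. Hence $F$ is diagonal, with entries of magnitude at least

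$$\frac14\Big(\frac2{\sqrt3L}-\frac2{98L}\Big)\ge\frac1{4L}.$$

The corresponding matrix $F'$ for $H'$ has rank at most $D$, because $\Phi$ is a product state. If $D\le N^2/20$ and $N$ is large, then

$$\|F-F'\|_F\ge\frac1{4L}\Big[\binom M2-D\Big]^{1/2}\ge cN^{2/3}.$$

Let $\Omega$ be the normalized projection of $(H-H')\Phi$ onto the double excitations. The expectations of $H-H'$ in the two states $(\Phi\pm\Omega)/\sqrt2$ differ by $2\|F-F'\|_F$. Each state contains fewer than $N^4$ determinants. Thus *for $m=N^4$, an error below $cN^{2/3}$ requires $D>N^2/20$.*

On the other hand, for $m$ polynomial in $N$ and $0<\eta<1/3$, Eq. (15) gives error $N^{2/3+\eta}$ with $D=\tilde O(N^{2-3\eta})$. The exponent $2/3$ is therefore the exact threshold, and neither the power of $N$ nor the power of $1/\epsilon$ in Eq. (15) can be lowered while the other is held fixed. These lower bounds concern MPOs, and they do not exclude algorithms of a different kind.

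Our result is asymptotic. The logarithms and the factor $\epsilon^{-3}$ are large, we have done no numerical calculations, and we claim no saving for active spaces of the size now in use. We see two directions for further work.

One is the choice of what to discard. Equations (5) and (6) have small explicit constants and can be applied to the actual singular values of a given molecule. We have used only the worst case, Eq. (9), and have added all errors with the same sign. The best possible $D$ for errors strictly between $N^{2/3}$ and $N$ also remains open.

The other is the term $N^3m^2$ in Eq. (16), which comes from treating the MPO tensors as dense. At fixed $\epsilon$ it matters only when $m$ is smaller than about $N$. A sparse form of these tensors might remove it and make the sweep quadratic in $N$ for every $m$.

---

[1] S. R. White and R. L. Martin, J. Chem. Phys. **110**, 4127 (1999); arXiv:cond-mat/9808118.

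[2] T. Xiang, Phys. Rev. B **53**, R10445 (1996).

[3] G. K.-L. Chan, A. Keselman, N. Nakatani, Z. Li, and S. R. White, arXiv:1605.02611. For explicit rank bounds see M. Bachmayr, M. Götte, and M. Pfeffer, arXiv:2104.13483.

[4] J. Hachmann, W. Cardoen, and G. K.-L. Chan, J. Chem. Phys. **125**, 144101 (2006). The gain from localized orbitals was anticipated in Ref. [1].

[5] E. M. Stoudenmire and S. R. White, Phys. Rev. Lett. **119**, 046401 (2017). For single determinants see S. R. White, arXiv:2609.16587.

[6] D. E. Parker, X. Cao, and M. P. Zaletel, arXiv:1909.06341.

[7] Y. Wang, M. Luo, M. Reumann, and C. B. Mendl, arXiv:2409.12708.

[8] J. Lee *et al.*, PRX Quantum **2**, 030305 (2021).

[9] E. H. Lieb and W. E. Thirring, Phys. Rev. Lett. **35**, 687 (1975).

[10] U. Schollwöck, Ann. Phys. **326**, 96 (2011).

[11] V. Eisler and Z. Zimborás, arXiv:1502.01369. Negativity bounds for Gaussian states are given by J. Eisert, V. Eisler, and Z. Zimborás, arXiv:1611.08007.

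[12] G. Vidal and R. F. Werner, Phys. Rev. A **65**, 032314 (2002).

[13] W. K. Wootters and B. D. Fields, Ann. Phys. **191**, 363 (1989).

[14] The tree of low rank submatrices is the hierarchical format of W. Hackbusch, Computing **62**, 89 (1999). It was applied to MPOs for pair interactions by L. Lin and Y. Tong, arXiv:1909.02206. The rule $rr'\le K$ is the hyperbolic cross of approximation theory.

[15] L. Greengard and V. Rokhlin, J. Comput. Phys. **73**, 325 (1987). Writing the interaction through squares of one-body operators and truncating each operator is also the idea of double factorization: M. Motta *et al.*, npj Quantum Inf. **7**, 83 (2021).

[16] Given the one-electron matrices $q_P$, the construction takes $\tilde O(N^5)$ operations at fixed $\epsilon$. There are $\tilde O(N)$ products of one-body operators in $H'$, and expanding each in Majorana monomials takes $O(N^4)$ operations. The MPO is then built from left to right, always keeping the identity and all linear operators in the left basis. The other left operators have partners of degree at most two, so each step is a rank factorization of an $O(D)\times O(N^2)$ matrix, at cost $O(D^2N^2)$. If $H$ is real and the orbitals have definite spin, averaging $H'$ over complex conjugation and five equally spaced rotations about the spin axis restores reality and any $S_z$ conservation of $H$. These operations preserve $\mathcal S_m$, so Eq. (3) still holds, and $D$ grows by a factor of at most ten.

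[17] For rank bounds of this kind see N. Alon, Combin. Probab. Comput. **18**, 3 (2009).
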